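\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,a4wide,hyperref}
\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}\newcommand{\Sph}{\mathbb S}
\newcommand{\g}{\mathfrak g}\newcommand{\tf}{\mathfrak t}
\newcommand{\cA}{\mathcal A}\newcommand{\cY}{\mathcal Y}
\newcommand{\p}{\partial}\newcommand{\eps}{\varepsilon}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{coru}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Equivariant symplectic caps]{Equivariant caps for symplectic
manifolds with contact type boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

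\begin{abstract}
A compact symplectic manifold with convex contact type boundary is
always a domain in a closed symplectic manifold, but the known
constructions destroy its symmetries.

We show that the symmetries can be kept. If a compact Lie group $G$
acts on such a manifold, then the manifold is an invariant domain in a
smooth closed Hamiltonian $G$-manifold. Nothing is assumed about the
dimension, the stabilizers or the properness of the moment map.
Moreover, every closed contact manifold with a torus action, fillable
or not, has an equivariant symplectic cap.

These caps also constrain fillings that have no symmetry. If a circle
acts on a connected contact manifold and some orbit is not transverse
to the contact structure, then every connected strong filling has
connected boundary and lies in a closed uniruled manifold.
\end{abstract}

\maketitle
\tableofcontents

Much of what is known about symplectic manifolds with convex boundary
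has been learned by closing them up. A \emph{cap} of a closed contact
manifold is a compact symplectic manifold that has it as concave
boundary. Caps were found by Lisca and Mati\'c for Stein fillable
manifolds \cite{LM}, by Etnyre and Honda for all contact $3$-manifolds
\cite{EH}, and by Conway--Etnyre and Lazarev for all contact manifolds
\cite{CoE,Laz}.

When a compact group acts, one wants the cap to inherit the action,
because the theory of Hamiltonian actions is strongest on closed
manifolds. The general constructions do not provide this, since they
rely on overtwisted discs and on handles in general position.
Symplectic cutting closes up an end along which the moment map is
proper, but properness fails as soon as one orbit in the boundary is
tangent to the contact structure. For such boundaries, equivariant caps
seem to have been known only in special situations, for example for
contact toric $3$-manifolds \cite{Mar}. Marinkovi\'c and
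Niederkr\"uger-Eid \cite{MN} worked on the manifold with boundary
itself, extended several theorems on closed Hamiltonian manifolds to
it, and expected many more to carry over.

In this article we construct the missing caps.

\begin{mainthm}\label{A}
Let a compact Lie group $G$ act symplectically on a connected compact
symplectic manifold $(W,\omega)$ with non-empty convex contact type
boundary. Then $(W,\omega)$ is equivariantly symplectomorphic to an
invariant domain in a closed connected Hamiltonian $G$-manifold.
\end{mainthm}

The closed manifold is smooth and has the dimension of $W$. The group
need not be connected, so finite groups are included.
Theorem~\ref{A} follows from a statement about the boundary alone. We
write $kV$ for the disjoint union of $k$ copies of $V$.

\begin{mainthm}\label{B}
Let $V$ be a closed contact manifold with an action of a compact Lie
group $G$. Then $kV$ has an equivariant cap for some $k\ge1$. If $G$
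is a torus, then $V$ itself has an equivariant cap.
\end{mainthm}

The article is arranged as follows.

Section~\ref{s:bundle} involves no group action. There we construct
caps over which a given principal bundle extends. The argument combines
the method of \cite{CoE,Laz} with algebraic approximation in the spirit
of \cite{DLS,LM}.

In Section~\ref{s:equiv} we prove Theorems~\ref{A} and~\ref{B}. All the
non-properness of the moment map is concentrated along its zero level,
whose quotient is stratified by contact manifolds. We remove the strata
one after another, in the order familiar from equivariant bordism
\cite{CF}. Each stratum is replaced by a cap that carries its normal
data. The cobordism that does this is a relative of the handles with
symplectic cores in \cite{W13,MNW}. Its upper boundary is convex only up
to a closed $2$-form, and the induction is set up to absorb that form.
Once the zero level is compact, we finish with a cut and a resolution.

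Section~\ref{s:fill} concerns fillings to which the action need not
extend. For a circle action on $(V,\xi)$, let $\xi^+$ and $\xi^-$ be the
sets where the generator is positively and negatively transverse to
$\xi$, and let $\xi^0$ be the rest. The final question of \cite{MN} asks
whether the holomorphic cylinders and planes swept out by the orbits
persist in an arbitrary filling. They do, in the following sense.

\begin{mainthm}\label{C}
Let $(V,\xi)$ be a closed connected contact manifold with a non-trivial
circle action such that $\xi^0\neq\emptyset$. Let $W$ be any connected
compact symplectic manifold with convex contact type boundary that has
$V$ as a boundary component. Then:
\begin{itemize}
\item[(a)] $W$ is a domain in a closed symplectic manifold that has a
non-zero genus $0$ Gromov--Witten invariant in a non-zero class with a
point constraint;
\item[(b)] $\p W=V$;
\item[(c)] each of $\xi^+$ and $\xi^-$ is connected or empty.
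\end{itemize}
\end{mainthm}

For Hamiltonian $\Sph^1$-manifolds $W$, parts (b) and (c) are due to
\cite{MN}. For free actions in dimension $3$ see \cite{W10,LVW}, and for
related obstructions from free actions in higher dimensions see
\cite{MNW}. Theorem~D of \cite{MN} says that the boundary is connected
if a group of rank at least $2$ acts on $W$. It turns out that symmetry
of one boundary component is enough.

\begin{coru}
If a compact Lie group of dimension at least $2$ acts effectively on a
closed connected contact manifold $V$, then $V$ is not a component of a
disconnected convex boundary of any connected compact symplectic
manifold.
\end{coru}

\section{Definitions and preliminary remarks}

Contact structures are cooriented, and actions preserve the
coorientation. We put $\Sph^1=\RR/\mathbb Z$ and fix an invariant inner
product on $\g$. Moment maps are equivariant and satisfy
$\iota_\zeta\omega=-d\langle\mu,\zeta\rangle$. An invariant $1$-form
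$\lambda$ has the moment map
$\langle\mu_\lambda,\zeta\rangle=\lambda(\zeta)$. A form is
\textbf{basic} if it is invariant and annihilated by all generators.
Adding a closed basic $2$-form to $\omega$ does not change the moment
map.

If $\alpha$ is an invariant contact form on $V$, then the symplectization
$SV=(0,\infty)\times V$ has the Liouville form $r\alpha$ and the moment
map $r\mu_\alpha$. The \textbf{zero set} $Z(V)=\mu_\alpha^{-1}(0)$ does
not depend on $\alpha$.

An \textbf{equivariant cap} of $V$ is a compact Hamiltonian
$G$-manifold $(C,\omega,\mu)$ with $\p C=V$ and with an invariant
Liouville form $\lambda$ near $\p C$. We require that $\lambda$ induces
the contact structure, that its Liouville field points inwards, and
that $\mu=\mu_\lambda$. After inserting a piece of $SV$ and rescaling,
$\lambda$ induces any invariant contact form we wish.

\medskip

We will use coupling forms. Let a compact group $K$ act on $F$,
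preserving a $1$-form $\lambda_F$ with moment map $\nu$. Let $A$ be a
connection on a principal $K$-bundle $P\to B$. Then $P\times_KF$
carries the $1$-form $\lambda_A$ that equals $\lambda_F$ on the fibers
and vanishes on horizontal vectors. With respect to the splitting into
vertical and horizontal vectors,
\begin{equation}\label{coupling}
d\lambda_A=d\lambda_F\oplus\langle\nu,R_A\rangle ,
\end{equation}
where $R_A$ is the curvature.

Suppose that $\Sph^1\to K$ is central, with Hamiltonian $u$ on $F$, and
that $L\to B$ is a circle bundle with a connection of curvature
$\sigma$. Replacing $P$ by $P\otimes L=(P\times_BL)/\Sph^1$ adds
$u\sigma$ to the horizontal part of \eqref{coupling}. Where $L$ is
trivialized with connection form $a$, it adds $ua$ to $\lambda_A$.

\section{Caps that carry a principal bundle}\label{s:bundle}

Throughout this section $K$ is a compact Lie group. Our aim is the
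following theorem.

\begin{theorem}\label{bundle}
Let $P$ be a principal $K$-bundle over a closed contact manifold
$\Gamma$. For some $k\ge1$, the manifold $k\Gamma$ has a cap over which
$kP$ extends. If $K$ is a product of unitary groups, one can take
$k=1$.
\end{theorem}

\subsection{Boundaries of Weinstein domains}

We use the standard theory of Stein manifolds \cite{For}: proper
embeddings, Cartan's Theorems A and B, and Grauert's Oka principle. In
particular, exact sequences of holomorphic vector bundles on a Stein
manifold split, and every such bundle is a summand of a trivial one.

\begin{lemma}\label{stein}
If a Weinstein domain $X$ carries a principal $K$-bundle, then $\p X$
has a cap over which the restriction of this bundle extends.
\end{lemma}

\begin{proof}
Let $\dim X=2n$. By \cite{CE} we may assume that $X=\{\phi\le0\}$ for a
strictly plurisubharmonic function $\phi$ on a Stein manifold $M$ that
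retracts onto $X$.

\textbf{A classifying variety.} Choose a faithful representation
$K^\CC\subset\mathrm{SL}(m,\CC)$ with a trivial summand. Put
$\mathcal H=\mathrm{Hom}(\CC^m,\CC^q)$ and
\[
\cA=\mathcal H/\!/K^\CC\;\subset\;
\bar\cA=\PP(\mathcal H\oplus\CC)/\!/K^\CC .
\]
Consider the set of all $[a:t]$ with $a$ injective. It is covered by the
invariant affine open sets on which a maximal minor of $a$ is non-zero.
The group acts freely on it, since it contains no non-trivial scalar.
This set is therefore a principal $K^\CC$-bundle over a smooth open
subset $\bar\cA\setminus\Delta$, and
$\operatorname{codim}\Delta\ge q-m+1-\dim K$.

By the Oka principle, our bundle defines a holomorphic $K^\CC$-bundle on
$M$. For large $q$, the associated vector bundle embeds into
$M\times\CC^q$. So our bundle is induced by a holomorphic map
$f\colon M\to\cA\setminus\Delta$. We take $q$ so large that
$\operatorname{codim}\Delta>n$.

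\textbf{Trivializing the normal bundle.} Embed $M$ properly into
$\CC^l$, with normal bundle $N_M$. Choose a holomorphic bundle $E$ such
that $E\oplus N_M\oplus f^*T\cA$ is trivial. As a summand of a trivial
bundle, $E$ is the pull-back of the tautological bundle $\gamma$ under a
holomorphic map to a smooth affine variety $\mathcal P$ of projection
matrices. Let $N_{\mathcal P}$ be the normal bundle of $\mathcal P$ in
the space of matrices. Let $\cY$ be the product of $\CC^l$ with the
total space of $\gamma\oplus N_{\mathcal P}$.

The variety $\cY$ is smooth and affine, and along the zero section
$T\cY$ is the sum of $\gamma$ and a trivial bundle. Our maps thus
define a proper embedding $M\subset\cY\times\cA$ that lies in the smooth
locus and has trivial normal bundle.

\textbf{Approximation.} By Hironaka's theorem, $\cY$ has a smooth
projective compactification $\bar\cY$ whose boundary is the support of a
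very ample divisor. Embed $\bar\cY\times\bar\cA$ into a projective
space so that $\cY\times\cA$ is its affine part. Let
$\psi=\log(1+|z|^2)$ be the Fubini--Study potential, and fix
$c>\max_X\psi$.

By Theorem~B of Cartan, there are entire functions on the ambient affine
space that vanish on $M$ and whose differentials frame its conormal
bundle in $\cY\times\cA$. Approximate them by generic polynomials of high
degree. These cut out an $n$-dimensional subvariety
$\bar X\subset\bar\cY\times\bar\cA$. It misses $\bar\cY\times\Delta$ for
dimension reasons, so it is smooth by Bertini's theorem and carries a
$K^\CC$-bundle. By the implicit function theorem, $\bar X$ contains an
open set $M'$ that is $C^\infty$-close to $M\cap\{\psi<c+2\}$.

Transfer $\phi$ and $X$ to $M'$. Then $\phi$ is still strictly
plurisubharmonic, the contact structure on $\p X$ changes only by an
isotopy, and the bundle on $\bar X$ extends the given one. For small
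$\eps>0$, a regularized maximum of $\eps\phi$ and $\psi-c$ is strictly
plurisubharmonic on $M'$. It equals $\eps\phi$ near $X$ and equals
$\psi-c$ where $\psi>c+1$. Using it in place of $\psi$ gives a K\"ahler
form on $\bar X$ for which $\bar X\setminus\operatorname{Int}X$ is the
required cap.
\end{proof}

\subsection{General contact manifolds}

Consider closed contact manifolds of dimension $2n-1\ge3$, each with a
principal $K$-bundle. Write $\Gamma_0\prec\Gamma_1$ if there is a
Weinstein cobordism from $\Gamma_0$ to $\Gamma_1$ with a $K$-bundle that
restricts to the given ones. The next lemma is the stacking construction
of \cite{Laz}, with bundles added.

\begin{lemma}\label{stack}
If $\Gamma_0\prec\Gamma_1$ and $\Gamma_0\prec\Gamma_2$, then there is a
$\Gamma_3$ with $\Gamma_1\prec\Gamma_3$ and $\Gamma_2\prec\Gamma_3$.
\end{lemma}

\begin{proof}
Suppose that each cobordism consists of one handle. The attaching
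spheres have dimension less than $n$, so a small contact isotopy makes
them disjoint. Attach both handles. The bundle extends over the result
because it extends over each handle. In general, fill in a rectangular
grid with such squares.
\end{proof}

We need the following known results.
\begin{itemize}
\item[(1)] An almost complex $2n$-dimensional cobordism with contact
negative boundary and with handles of index at most $n$ carries a
homotopic Weinstein structure. For $n=2$ one assumes that there are no
$2$-handles or that the negative boundary is overtwisted
\cite[Chapter~13]{CE}.
\item[(2)] Every homotopy class of almost contact structures on a closed
connected manifold contains an overtwisted contact structure, unique up
to isotopy \cite{Eli,BEM}.
\item[(3)] The sphere $S_{\mathrm{ot}}$ with the open book whose page is
$T^*\Sph^{n-1}$ and whose monodromy is a negative Dehn twist is
overtwisted \cite{CMP}. Two Legendrian surgeries turn the monodromy into
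a positive twist, which gives the standard sphere.
\item[(4)] Every closed connected contact manifold has a Weinstein
cobordism to a Stein fillable one \cite{EH,CoE,Laz}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{bundle}]
The pair $(\Gamma,P)$ defines a class in the unitary bordism group
$\Omega^U_{2n-1}(BK)$. This group is torsion, because the rational
homology of $BK$ lies in even degrees. For a product of unitary groups
it vanishes, because the integral homology lies in even degrees. After
passing to $k\Gamma$, we may therefore assume that $\Gamma$ is the
negative boundary of a compact stably complex manifold $Y$ over which
$P$ extends. We treat the components of $Y$ separately. If $n=1$, a
suitable area form makes $Y$ a cap. So let $n\ge2$.

The map $\mathrm{SO}(2n)/\mathrm U(n)\to\mathrm{SO}/\mathrm U$ is
$(2n-1)$-connected. Hence an almost contact structure on a boundary
extends, within a given stable class, to an almost complex structure
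over any handles of index less than $2n$.

Build $Y$ on $\Gamma$ with handles of increasing index and without
$0$-handles. By (1), the handles of index less than $n$ form a Weinstein
cobordism, so $\Gamma\prec(\Gamma',\xi')$ with $\Gamma'$ connected.

Turn the rest of $Y$ upside down, give it the inverse stably complex
structure, and remove its $0$-handle, which we may assume to be unique.
The result is a cobordism from $\Sph^{2n-1}$ to $\Gamma'$ with handles
of index between $1$ and $n$. The bundle is trivial on the sphere.
Extend $\xi'$ to an almost complex structure on this cobordism. By (2)
and (1), there is an overtwisted sphere $\Sigma$ with
$\Sigma\prec(\Gamma',\xi'')$, where $\xi''$ is homotopic to $\xi'$ as an
almost contact structure. Taking the connected sum with
$S_{\mathrm{ot}}$ away from the attaching spheres gives
\[
\Sigma\#S_{\mathrm{ot}}\;\prec\;(\Gamma',\xi'')\#S_{\mathrm{ot}}
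\;\cong\;(\Gamma',\xi')\#S_{\mathrm{ot}}\;\prec\;(\Gamma',\xi').
\]
The isomorphism comes from (2). It is isotopic to the identity, so it
preserves the bundle. The last relation comes from (3), with the bundle
trivial over the summand and over the two handles.

By (4), also $\Sigma\#S_{\mathrm{ot}}\prec\Gamma_2$, where $\Gamma_2$ is
Stein fillable and has the trivial bundle. Lemma~\ref{stack} gives a
$\Gamma_3$ with $\Gamma\prec\Gamma'\prec\Gamma_3$ and
$\Gamma_2\prec\Gamma_3$. The second relation shows that $\Gamma_3$
bounds a Weinstein domain that carries its bundle. Cap $\Gamma_3$ by
Lemma~\ref{stein}, and attach the cobordism from $\Gamma$.
\end{proof}

\section{Caps for contact $G$-manifolds}\label{s:equiv}

\subsection{The neighborhood of a closed stratum}

Let $(U,\alpha)$ be a contact $G$-manifold without boundary. We allow
$U$ to be non-compact, but assume that $Z=Z(U)$ is compact. The
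\textbf{strata} of $Z/G$ are the components of its orbit type subsets.
They are finitely many manifolds, $\alpha$ induces a contact form on
each, and the frontier of a stratum consists of strata of smaller
dimension \cite{LW,SL}. In particular, the strata of least dimension are
closed.

Let $(\Gamma,\alpha_\Gamma)$ be a closed stratum and $Q\subset Z$ its
preimage. Put $E=\xi\cap TQ$. The kernel of $d\alpha|_E$ is the bundle
$\mathfrak o$ tangent to the orbits. Choose an invariant compatible
Hermitian structure on the symplectic bundle $E^\perp/\mathfrak o$, and
let $N\to G/H$ be its restriction to one orbit.

Let $K$ be the compact group of automorphisms of the Hermitian
$G$-bundle $N$, where we allow any equivariant diffeomorphism of the
base. The isomorphisms from $N$ to the restrictions of
$E^\perp/\mathfrak o$ to the orbits in $Q$ form a principal $K$-bundle
$P\to\Gamma$.

If $G$ is a torus, every character $\chi$ of $H$ extends to $G$. Hence
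$K\cong G/H\times\prod_\chi\mathrm U(N_\chi)$, where the $N_\chi$ are
the weight spaces of a fiber. This is a product of unitary groups.

Let $F$ be the total space of $T^*(G/H)\oplus N$, with fiber coordinates
$(p,v)$. Choose a $G\times K$-invariant unitary connection on $N$. Let
$\lambda_F$ be the sum of the canonical form of $T^*(G/H)$ and the
coupling form of $N$. It is an invariant Liouville form, homogeneous of
degree $1$ under $(p,v)\mapsto(tp,\sqrt t\,v)$.

Denote the moment maps of $G$ and $K$ by $\mu_F$ and $\nu$. The scalars
acting on $N$ give a central circle $\Sph^1\to K$ with Hamiltonian
$u=\pi|v|^2$. Both moment maps are sums of a term linear in $p$ and a
term quadratic in $v$, and for $\mu_F$ the linear term is injective. So
there is a constant $c\ge1$ with
\begin{equation}\label{est}
|p|\le c\,(u+|\mu_F|),\qquad |\nu|\le c\,(|p|+u).
\end{equation}

\begin{lemma}\label{normal}
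Let $A$ be a connection on $P$. A neighborhood of $Q$ in $U$ is
equivariantly contactomorphic to a neighborhood of $\{p=0,\,v=0\}$ in
$(P\times_KF,\ \alpha_\Gamma+\lambda_A)$.
\end{lemma}

\begin{proof}
The Reeb flow commutes with $G$ and preserves $\mu_\alpha$, so it is
tangent to $Q$. There is an invariant symplectic splitting
\[
\xi|_Q\cong E/\mathfrak o\,\oplus\,(\mathfrak o\oplus\mathfrak o^*)
\,\oplus\,E^\perp/\mathfrak o .
\]
By \eqref{coupling}, the model has the same splitting along its zero
section. The tubular neighborhood theorem therefore gives an equivariant
diffeomorphism that matches the two contact forms and their
differentials at all points of $Q$. Apply Gray's argument to the linear
interpolation.
\end{proof}

\subsection{Capping the zero level}

\begin{definition}
A \textbf{local cap} of $U$ is defined like an equivariant cap, with two
changes. Only the zero level of its moment map has to be compact, and
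its boundary is an invariant open neighborhood of $Z$ in $U$.
\end{definition}

We may always shrink $U$, or a local cap, to an invariant neighborhood
of its zero level.

\begin{proposition}\label{local}
Let $U$ be a contact $G$-manifold with compact zero set, and let
$\beta_1,\dots,\beta_l$ be closed basic $2$-forms on $U$. For some
$k\ge1$, there is a local cap of $kU$ over which all $\beta_i$ extend as
closed basic forms. If $G$ is a torus, one can take $k=1$.
\end{proposition}

\begin{proof}
We use induction on the number of different dimensions that occur among
the strata. If $Z$ is empty, the empty manifold is a local cap.
Otherwise we perform the construction below near all strata of least
dimension, in disjoint neighborhoods and with a common number of copies
of $U$. We describe it for one such stratum $\Gamma$.

\textbf{Step 1: A cap for the stratum.} Choose $\alpha$ so that it is
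the model form of Lemma~\ref{normal} on $\{|p|+u<\eps\}$. Using the
homogeneity of $\lambda_F$, we write the corresponding part of $SU$ as
\begin{equation}\label{cone}
\{|p|+u<\eps r\}\subset(0,\infty)\times(P\times_KF),\qquad
\lambda=r\alpha_\Gamma+\lambda_A .
\end{equation}

The model retracts equivariantly onto $Q$. So, up to the differential of
a basic $1$-form, $\beta_i$ is there the pull-back of a closed form $b_i$
on $\Gamma$. Differentials of basic $1$-forms extend over any local cap
by means of a cut-off function. After decreasing $\eps$, we may thus
assume that $\beta_i$ equals the pull-back of $b_i$ on the model.

Apply Theorem~\ref{bundle} to the fiber product of $P$ with circle
bundles whose Chern classes span $H^2(\Gamma;\RR)$. We replace $U$ and
$\Gamma$ by unions of copies, which is unnecessary if $G$ is a torus. We
obtain a cap $C_\Gamma$ of $\Gamma$ over which $P$, $A$ and the closed
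forms $b_i$ extend. A small perturbation in the interior makes the class
of its symplectic form, relative to the Liouville form on the boundary,
rational.

Multiply this symplectic form by a large and sufficiently divisible
integer $t$, and attach the negative end of $S\Gamma$. We get a
symplectic manifold
\[
(B,\sigma),\qquad B=\bigl((0,t]\times\Gamma\bigr)\cup C_\Gamma,
\qquad \sigma=d(\tau\alpha_\Gamma)\ \text{ on }(0,t]\times\Gamma .
\]
Sets such as $\{\tau\ge\tau_0\}$ are understood to include $C_\Gamma$.
Over the conical part, $P$, $A$ and $b_i$ are pulled back from $\Gamma$.

There is a circle bundle $L\to B$ with curvature $\sigma$ that is
trivialized over the conical part with connection form
$\tau\alpha_\Gamma$. Put $P'=P\otimes L$, and let $\lambda'$ be the
coupling form on $P'\times_KF$. Over the conical part,
\begin{equation}\label{twist}
\lambda'=\lambda_A+u\tau\,\alpha_\Gamma .
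\end{equation}

\textbf{Step 2: Choice of constants.} Fix a compatible almost complex
structure on $B$ that does not depend on $t$ and is dilation invariant
on the conical part. In the associated metric, $R_A$ has norm
$O(1/\tau)$ on the conical part and $O(1/t)$ on $C_\Gamma$. By
\eqref{est}, there is a $\tau_0>3c/\eps$ such that for all $t>\tau_0$
the form
\begin{equation}\label{nondeg}
w\,\sigma+\langle\nu,R_A\rangle\quad\text{is non-degenerate on
$\{\tau\ge\tau_0\}$ whenever $w>0$ and $|p|+u\le3cw$.}
\end{equation}

Put $\tau_1=2\tau_0$ and $\tau_2=3\tau_0$, and fix $t>\tau_2$. Shrink $U$
to $\{|\mu_\alpha|<1/\tau_2\}$, so that $|\mu_F|<r/\tau_2$ in
\eqref{cone}. Let $D$ be the subset $\{r>\tau_1u\}$ of \eqref{cone}. By
\eqref{est}, we have $|p|+u\le3cr/\tau_1<\eps r/2$ on $D$. Thus $D$
stays away from the frontier of the model, and its boundary in $SU$ is
the hypersurface $\{r=\tau_1u\}$.

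Finally put
\[
F_1=\{|\mu_F|<\tfrac23u\}\;\subset\;F_2=\{|\mu_F|<u+1\}\;\subset\;F .
\]
By \eqref{est}, we may use \eqref{nondeg} with $w=u$ on $F_1$, and with
$w=u+1$ on $F_2$.

\textbf{Step 3: A contact manifold with fewer strata.} Define
\[
SU'=(SU\setminus D)\;\cup\;(P'\times_KF_1)|_{\{\tau\ge\tau_1\}},
\qquad\text{glued by } r=u\tau .
\]
The boundaries of the two pieces match, because $\tau_1/\tau_2=2/3$. By
\eqref{twist}, the forms $\lambda$ and $\lambda'$ fit together, and we
denote the result by $\lambda'$. By \eqref{coupling} and \eqref{nondeg},
$d\lambda'$ is symplectic. Since $\lambda'$ is homogeneous, $SU'$ is
indeed the symplectization of a contact $G$-manifold $U'$. (If $N=0$,
the second piece is empty and we have simply deleted a neighborhood of
$Q$.)

The zero set of $U'$ is compact, because $\{\tau\ge\tau_1\}$ and
$\{\mu_F=0,\,u=1\}$ are compact. The second piece is a bundle with $G$
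acting only on the fibers. So every stratum dimension that occurs in it
occurs already near $\tau=\tau_1$, that is, in $Z\setminus Q$. Hence the
induction hypothesis applies to $U'$.

\textbf{Step 4: The cobordism.} Define
\[
X=\bigl(SU\setminus\{r>\tau_2(u+1)\}\bigr)\;\cup\;
(P'\times_KF_2)|_{\{\tau\ge\tau_2\}},
\qquad\text{glued by } r=(u+1)\tau .
\]
The deleted set is meant as a subset of \eqref{cone}, and it lies in
$D$. Again the boundaries match. Give the second piece the form
$\sigma+d\lambda'$, which is symplectic by \eqref{nondeg}. By
\eqref{twist}, it fits together with $d\lambda$ to a symplectic form
$\Omega$. So $X$ is a Hamiltonian $G$-manifold that contains the end
$\{r<\tau_2\}$ of $SU$. On both bundles the moment map is $\mu_F$.

Choose a non-decreasing function $f(\tau)$ that vanishes near $\tau_1$
and equals $\tau$ near $\tau_2$. Define $\Phi\colon SU'\to X$ as follows.
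It is the identity on $SU\setminus D$, and it is the inclusion
$F_1\subset F_2$ over $\{\tau\ge\tau_2\}$. For
$\tau_1\le\tau\le\tau_2$, it keeps the point of $P\times_KF$ and sets
\[
r=u\tau+f(\tau).
\]
Since $u>0$ on $F_1$, this expression is strictly increasing in $\tau$.
Thus $\Phi$ is an equivariant open embedding. It preserves the moment
maps, and
\begin{equation}\label{eta}
\Phi^*\Omega=d\lambda'+\eta .
\end{equation}
Here $\eta$ is $0$, $d(f\alpha_\Gamma)$ and $\sigma$ on the three regions,
in order of increasing $\tau$. In particular, $\eta$ is pulled back from
a closed basic form on $U'$. The extensions of the $b_i$ define closed
basic forms on $X$ and on $U'$ that correspond under $\Phi$. We continue
to call them $\beta_i$.

The only points of the zero level of $X$ that $\Phi$ misses are those
with $p=0$ and $v=0$. Let $r'$ be a radial coordinate on $SU'$. Near the
zero level, $r'$ is comparable to $r$ on the first piece and to $u$ on
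the second. It follows that for large $s$ the zero level of
\[
X_s=X\setminus\bigl(\{r<1\}\cup\Phi(\{r'>s\})\bigr)
\]
is compact. Shrink $X_s$ to a neighborhood of this zero level. Its
boundary then consists of a neighborhood of $Z$ at $r=1$ and a
neighborhood of $Z(U')$ at $r'=s$.

\textbf{Step 5: Absorbing $\eta$.} By induction, some $k'U'$ has a local
cap $(C',\omega',\mu')$ over which the $\beta_i$ and $\eta$ extend as
closed basic forms. Choose $r'$ so that $\p C'$ corresponds to $r'=1$.
Adding differentials of basic forms, we may assume that the extensions
are pulled back from $\p C'$ on a collar.

Shrink $C'$ to a relatively compact neighborhood of its zero level. For
large $s$, the form $s\omega'+\eta$ is then symplectic, with moment map
$s\mu'$. By \eqref{eta}, it can be glued to $k'$ copies of $X_s$ along
$r'=s$. The result is the required local cap.
\end{proof}

\subsection{From local caps to closed manifolds}

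\begin{proof}[Proof of Theorem~\ref{B}]
Replace $V$ by $kV$, and let $C$ be a local cap as in
Proposition~\ref{local}. After shrinking $C$, the contact form on $\p C$
is the restriction of an invariant contact form $\alpha$ on $V$. Attach
$C$ to $(0,1)\times V\subset SV$ at $r=1$. This gives a Hamiltonian
$G$-manifold $Y_0$ without boundary.

Let $O$ be a relatively compact invariant open neighborhood of the
compact set
\[
\bigl(\{\tfrac12\}\times V\bigr)\cup
\bigl(\mu^{-1}(0)\setminus\{r<\tfrac12\}\bigr),
\]
and put $Y=\{r<\frac12\}\cup O$. The frontier of $Y$ in $Y_0$ is compact
and misses the zero level. So there is a $\rho>0$ such that
\begin{equation}\label{proper}
\{|\mu|\le\rho\}\setminus\{r<\delta\}\subset Y
\quad\text{is compact for every }\delta\in(0,\tfrac12).
\end{equation}
The moment map is arbitrarily small on $\{r=\delta\}$ if $\delta$ is
small. We can therefore apply Proposition~\ref{cut} to
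$Y\setminus\{r<\delta\}$, and we obtain an equivariant cap.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By \cite[Theorem~A]{MN} the action has a moment map $\mu$. Choose an
invariant Liouville form $\lambda$ near $\p W$, and glue $k$ copies of
$W$ to the cap of $k\,\p W$ constructed above. The component containing
the first copy is a closed symplectic $G$-manifold. It remains to match
the moment maps.

We may assume that the action is effective and that $\dim G>0$. The
difference $\mu-\mu_\lambda$ is equivariant and locally constant near
$\p W$. If $\p W$ is connected, we subtract this constant from $\mu$.

If $\p W$ is disconnected, then by \cite[Section~3.2]{MN} every circle
subgroup acts transversely to the contact structure on $\p W$. So
$Z(\p W)$ is empty, and so is the local cap. The cap then consists of a
separate piece for each component of $\p W$, and we add the appropriate
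constant to the moment map of each piece.
\end{proof}

\section{Fillings without symmetry}\label{s:fill}

We use the genus $0$ Gromov--Witten invariants of closed symplectic
manifolds \cite{FO,Rua}. They are independent of the compatible almost
complex structure $J$, and they are integrals over the moduli space
when that space is regular. If an invariant with a point constraint is
non-zero, then for every $J$ a stable map in its class passes through
every point. Let $B(a)$ denote a standard open ball of capacity $a$ and
of positive dimension.

\begin{lemma}\label{gw}
Let a closed connected symplectic manifold $(M,\omega)$ contain an open
subset $B(a)\times F$. Here $F$ is a projective manifold with a K\"ahler
form, covered by rational curves of area at most $b<a$. Then $M$ has a
non-zero genus $0$ invariant with a point constraint in a class $A$ with
$0<\omega(A)\le b$. In particular, no ball of capacity greater than $b$
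embeds into $M$.
\end{lemma}

\begin{proof}
Choose $J$ to be the product structure on $B(a')\times F$, where
$b<a'<a$. Apply monotonicity to the projection onto the ball. It shows
that a connected curve of area at most $b$ that meets $\{0\}\times F$
lies in $\{0\}\times F$.

We now use the argument of Koll\'ar and Ruan \cite{Kol,Rua}. All rational
curves of area at most $b$ through a general point $x\in F$ are free.
Their normal directions in $M$ are trivial, so they are regular in $M$.
Let $A\in H_2(M)$ be the class of such a curve of least area. Every
stable map in class $A$ through $(0,x)$ has a single non-constant
component, and this component is simple. These curves form a compact
regular family of some complex dimension $d$. By bend-and-break, each
component of the family sweeps out a subvariety of dimension $d+1$.
Hence $\langle\mathrm{pt},[\omega]^{d+1}\rangle_{0,A}>0$.

The last claim follows from monotonicity at the center of an embedded
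ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
We may assume that the action is effective and, after reversing it if
necessary, that $\xi^+\ne\emptyset$. Fix a component $V_1$ of $\xi^+$.
Here the zero set is $Z=\xi^0$.

Near a point of $Z$ that is not fixed, $Z$ is a regular hypersurface.
Near a fixed point, the Hamiltonian has the form $\pi\sum a_j|z_j|^2$
with non-zero integers $a_j$. In both cases $\xi^+$ is locally connected
or locally empty, and in the former case all nearby zeros lie in its
closure. Thus each component of $Z$ has a neighborhood that meets at
most one component of $\xi^+$.

Choose a separate local cap for each component of $Z$, and form $Y$ as in
the proof of Theorem~\ref{B}. Then $\{\mu>0\}$ is a disjoint union of
open sets $Y_1$ and $Y_2$, where $Y_1$ meets $(0,\frac12)\times V$ in
$(0,\frac12)\times V_1$. Fix a regular value $\rho_1\in(0,\rho)$. For a
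small generic $\eps>0$, use symplectic cuts to remove
\[
Y_1\cap\{\mu>\eps\},\qquad Y_2\cap\{\mu>\rho_1\}
\qquad\text{and}\qquad\{\mu<-\eps\}.
\]
Remove also $\{r<\delta\}$, where $\delta$ is much smaller than $\eps$.
The result is compact by \eqref{proper}, and Lemma~\ref{resolve}
resolves it to a cap $C_\eps$ of $V$.

We claim that $C_\eps$ contains a product $B(a)\times F$ as in
Lemma~\ref{gw}, with $b=2\eps$ and with $a$ independent of $\eps$.

Suppose first that the frontier of $V_1$ contains a point that is not
fixed. The non-free orbits have codimension at least $2$, so this
frontier contains a free orbit. Near this orbit, at $r=\frac14$, the
manifold $Y$ looks like $B(2a)\times\Sph^1\times(-a,a)$, with $\mu$ the
last coordinate. The cuts close the orbit cylinders up to spheres of
area $2\eps$, and the resolution can be done away from
$B(a)\times\Sph^2$.

Otherwise $V_1$ is the whole complement of the fixed point set, since
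that complement is connected. Near a fixed point at $r=\frac14$, the
manifold $Y$ looks like $B(2a)\times\CC^m$, with
$\mu=\pi\sum a_j|z_j|^2$ and all $a_j>0$. The cut turns the second factor
into a weighted projective space. By the last part of
Lemma~\ref{resolve}, $C_\eps$ contains $B(a)\times F$, where $F$ is a
closed toric manifold with $\mu(F)\subset[0,\eps]$. Such an $F$ is
projective, and the closures of the generic orbits of the complexified
circle action have area at most $\eps$. This proves the claim.

Now rescale $W$ and glue it to $C_\eps$. To every other boundary
component, attach a piece of its symplectization that contains a ball of
capacity $1$, followed by a cap. Let $M_\eps$ be the resulting component
containing $W$. It contains the product above, so Lemma~\ref{gw} applies
when $2\eps<a$. Undoing the rescaling gives (a).

The lemma also shows that every ball in $M_\eps$ has capacity at most
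$2\eps$. For $2\eps<1$ this excludes further boundary components, which
proves (b). If $\xi^+$ had a second component, we could fix a small ball
in the cone over it, inside $\{0<\mu<\rho_1\}$. This ball would lie in
$M_\eps$ for all small $\eps$, a contradiction. Reversing the action
gives the same conclusion for $\xi^-$, and (c) follows.
\end{proof}

\begin{proof}[Proof of the Corollary]
It suffices to find a circle subgroup whose Hamiltonian on $V$ changes
sign. If the group contains a $2$-torus, the moment image of this torus
contains two linearly independent vectors, because a non-zero contact
vector field has a non-zero Hamiltonian. Some lattice vector is positive
on one of them and negative on the other. Otherwise the identity
component is $\mathrm{SU}(2)$ or $\mathrm{SO}(3)$, and every circle
subgroup is conjugate to its inverse.
\end{proof}

\section{Outlook and open questions}

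For groups other than tori, we pass to several copies of $V$ only to make
bordism classes of strata vanish. We do not know when this is necessary.

\begin{question}
Does a closed contact $G$-manifold have an equivariant cap whenever it
bounds a stably complex $G$-manifold?
\end{question}

In \cite{MN} it is also suggested that the holomorphic curves might be
used to compare the homology of different fillings. Theorem~\ref{C}
provides the curves, but we have not obtained such a comparison.

\begin{question}
Under the hypotheses of Theorem~\ref{C}, how much of the homology of a
Liouville filling is determined by $\xi^+$ and $\xi^-$?
\end{question}

\appendix
\section{Technical lemmas about symplectic cuts}

The cuts below are those of Lerman \cite{Ler} and Woodward \cite{Woo},
and the resolution follows the method of Niederkr\"uger and Pasquotto
\cite{NP}. We give proofs because we need to keep the action of a
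possibly disconnected group.

A \textbf{presented orbifold} is a Hamiltonian $G$-orbifold
$\widetilde Y/T$ of the following kind. A torus $T$ acts on the manifold
$\widetilde Y$, commuting with $G$. It has finite stabilizers, and it
acts freely on a dense set and near the boundary. We regard the
symplectic form as a $T$-basic form on $\widetilde Y$.

This class is closed under cutting. Suppose that a closed invariant
hypersurface bounds a region $\widetilde Y_+$. Suppose that on a
neighborhood $O$ of the hypersurface, $\widetilde Y_+=\{\psi\ge0\}$,
where $0$ is a regular value of $\psi$ and $\psi$ is a
$G\times T$-invariant Hamiltonian of a circle action that commutes with
$G\times T$. Glue
\[
\{(x,z)\in O\times\CC\mid\psi(x)=\pi|z|^2\}
\quad\text{to}\quad(\operatorname{Int}\widetilde Y_+)\times\Sph^1
\]
by $(x,\theta)\mapsto\bigl(\theta x,\,e^{-2\pi i\theta}
\sqrt{\psi(x)/\pi}\,\bigr)$. This presents the cut with the torus
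$T\times\Sph^1$.

\begin{lemma}\label{resolve}
A compact presented orbifold can be turned into a Hamiltonian
$G$-manifold by cuts in an arbitrarily small neighborhood of its
non-free locus.

Suppose that its presentation contains an open product
$B(a')\times\widetilde F_0$, where $\widetilde F_0/T$ is a closed toric
orbifold on which $G$ acts through the torus. Then for any $a<a'$ we can
arrange that the result contains $B(a)\times F$, where $F$ is a closed
toric manifold obtained from $\widetilde F_0/T$ by cuts.
\end{lemma}

\begin{proof}
Let $m>1$ be the largest order of a stabilizer. Choose an element
$g\ne1$ of a stabilizer of order $m$, and write $g=\exp\gamma$ with
$\gamma$ in the Lie algebra of $T$. The fixed set $\widetilde Y^g$ is a
closed invariant submanifold of positive codimension.

Give its symplectic normal bundle an invariant Hermitian structure and
an invariant $T$-basic connection. By the equivariant Moser argument, a
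neighborhood of $\widetilde Y^g$ is isomorphic to a neighborhood of the
zero section with the coupling form. Split the normal bundle into the
eigenbundles on which $g$ acts by $e^{2\pi ie}$, where $0<e<1$. The
function $\psi=\pi\sum_e e\,|v_e|^2$ generates the flow $\phi_t$ that
multiplies $v_e$ by $e^{2\pi iet}$, and $\phi_1=g$. Hence
$\exp(-t\gamma)\phi_t$ is a circle action with Hamiltonian $\psi$ that
commutes with $G\times T$. Use it to cut away $\{\psi<\eps\}$ for a small
$\eps$.

Consider a new point, given by a normal vector $v\ne0$ at
$x\in\widetilde Y^g$. Its stabilizer is in bijection with the set of
pairs $(b,t)\in T_x\times[0,1)$ such that $b\,\phi_tv=v$, where $T_x$ is
the stabilizer of $x$. Let $\chi$ be a character of $T_x$ that occurs in
$v$, with $\chi(g)=e^{2\pi ie}$, and let $q$ be its order. Each pair
satisfies $\chi(b)e^{2\pi iet}=1$. This leaves $eq$ values of $t$, and
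$|T_x|/q$ values of $b$ for each. The new stabilizer therefore has order
at most $e|T_x|<m$.

The other remaining points keep their stabilizers, and none of them is
fixed by $g$. So the number of stabilizers of order $m$ has decreased,
and finitely many steps make the action of the torus free.

For the last claim, use partitions of unity to choose the Hermitian
structure, the connection and the tubular neighborhood so that, over a
slightly smaller ball, they are pulled back from $\widetilde F_0$ and
invariant under its torus. The Moser isotopy and the cut are then
products there as well. The ball shrinks by an arbitrarily small amount
in each of the finitely many steps.
\end{proof}

\begin{proposition}\label{cut}
For every $\rho>0$ there is a $\rho'>0$ with the following property. Let
$Y$ be a Hamiltonian $G$-manifold such that $\{|\mu|\le\rho\}$ is compact
and $|\mu|<\rho'$ on $\p Y$. Then there is a compact Hamiltonian
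$G$-manifold with boundary $\p Y$ that contains $\{|\mu|<\rho'\}$.
\end{proposition}

\begin{proof}
If $\g=0$, there is nothing to prove. Otherwise let $\tf\subset\g$ be
the Lie algebra of a maximal torus, and let $\mathcal W$ be the finite
group by which its normalizer in $G$ acts on $\tf$.

Take a $\mathcal W$-invariant rational polytope in $\tf$ with $0$ in its
interior. Pull the barycenters of its proper faces slightly outwards, in
order of decreasing dimension, invariantly and by rational amounts. This
gives an invariant rational polytope whose boundary is combinatorially
the barycentric subdivision of the old one. None of its proper faces
contains two vertices of the same $\mathcal W$-orbit.

Write representatives of the orbits of vertices as $\zeta_j/c_j$, with
$\zeta_j$ in the integral lattice and $c_j>0$. Put
\[
\ell_j(p)=\max_{g\in G}\,\langle p,\mathrm{Ad}_g\zeta_j\rangle,
\qquad \Pi=\bigcap_j\{\ell_j\le c_j\}\subset\g^* .
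\]
After scaling the $c_j$, the set $\Pi$ is a compact invariant
neighborhood of $0$ in $\{|p|<\rho\}$. Choose $\rho'$ so that
$\{|p|\le\rho'\}$ lies in its interior.

Let $p\in\Pi$ with $\ell_j(p)=c_j$. We claim that the maximum is attained
at a single point $\zeta_j(p)$ of the adjoint orbit. We may assume that
$p\in\tf$. Every maximizer commutes with $p$, so it is conjugate into
$\tf$ under the identity component of the stabilizer of $p$. By the
choice of the polytope, there is only one maximizer in $\tf$. It is
therefore fixed by the Weyl group of that identity component, hence
central in its Lie algebra. The claim follows.

Linear functions on adjoint orbits are Morse--Bott, so this maximum is
non-degenerate. Thus $\ell_j$ is smooth near $p$, and
$d\ell_j(p)=\zeta_j(p)$. Wherever this holds, the Hamiltonian flow of
$\ell_j\circ\mu$ is
\[
x\longmapsto\exp\bigl(t\,\zeta_j(\mu(x))\bigr)\,x .
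\]
This is a circle action that commutes with $G$, and the same formula
defines it on any presentation.

Restrict $Y$ to the preimage of a small invariant neighborhood of $\Pi$.
For one $j$ after another, move $c_j$ slightly to a regular value and cut
away $\{\ell_j\circ\mu>c_j\}$. The result is a compact presented
orbifold. Its non-free locus lies over the boundary of $\Pi$, so
Lemma~\ref{resolve} completes the proof.
\end{proof}

\end{document}
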